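\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\oR}{\overline{R}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Lo}{\otimes^{\mathbf{L}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\modcat}{mod}
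\DeclareMathOperator{\modif}{mdf}
\DeclareMathOperator{\modifG}{mdfG}
\DeclareMathOperator{\MM}{MM}
\DeclareMathOperator{\MMG}{MMG}
\DeclareMathOperator{\pd}{proj.dim}
\DeclareMathOperator{\Db}{D^b}

\begin{document}

\title[A short proof of the reduction theorem for modifying modules]{A short proof of the reduction theorem for modifying modules modulo regular sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a complete Gorenstein normal local domain whose quotient $\oR$ by a regular sequence is a three-dimensional isolated singularity. Enomoto proved that, if one maximal modifying $\oR$-module lifts to a modifying $R$-module, then reduction gives mutation-preserving bijections between the modifying modules, and between the maximal modifying modules, of the two rings. We give a shorter proof, which uses neither reflexive equivalence nor tilting theory. It rests on one criterion: a reflexive $R$-module that is free along the punctured spectrum of $\oR$ is modifying exactly when its reduction is. We also recover the accompanying ascent and tilting theorems.
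\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Van den Bergh's {\it non-commutative crepant resolutions (NCCRs)} \cite{VdB} and the {\it maximal modifying (MM) modules} of Iyama and Wemyss \cite{IW} are algebraic substitutes for crepant resolutions and minimal models. They are best understood in dimension three, where each modifying module has a two-term resolution by summands of copies of any given MM module \cite{IW}. Enomoto \cite{E} recently transferred this theory to a class of singularities of arbitrary dimension, by cutting down with a regular sequence. The purpose of this paper is to simplify the proof of that reduction theorem. The theorems below are Enomoto's; our contribution is the argument.

\subsection{Ascent for NCCRs and MM modules}

\begin{setup}\label{setup1}
The following data are fixed throughout the paper.
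\begin{enumerate}
\item $(R,\mm)$ is a complete Gorenstein normal local domain of dimension $d$.
\item $\bt=t_1,\dots,t_m\in\mm$ is a regular sequence, $m\ge0$, and $\oR:=R/(\bt)$ is a normal domain of dimension at least two.
\end{enumerate}
\end{setup}

\begin{nota}
For an $R$-module $X$ we write
\[\overline{X}:=X\otimes_R\oR,\qquad FX:=\overline{X}^{**},\]
where the double dual is taken over $\oR$. If $X$ is Cohen--Macaulay, then so is $\overline X$, and $FX=\overline X$.
\end{nota}

For $m=1$, the first result is \cite[Theorem 1.3]{E}.

\begin{thm}[= Theorem \ref{ascent}]\label{intro ascent}
Let $M$ be a modifying $R$-module. If $FM$ gives an NCCR of $\oR$, then $M$ gives an NCCR of $R$. If $FM$ is MM, then $M$ is MM.
\end{thm}

\subsection{Reduction for MM modules and tilting modules}

\begin{setup}\label{setup2}
We add two hypotheses to Setup \ref{setup1}.
\begin{enumerate}
\item $\oR$ is an isolated singularity of dimension three.
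\item $M$ is a modifying $R$-module such that $FM$ is MM.
\end{enumerate}
\end{setup}

The main theorem is \cite[Theorem 1.6]{E}. The four sets in it consist of the basic modifying modules, MM modules, modifying generators and MM generators; see Definition \ref{def}.

\begin{thm}[= Theorem \ref{main}]\label{intro main}
Under Setup \ref{setup2}, the functor $F$ induces bijections
\begin{align*}
\modif(R)&\xrightarrow{\ \sim\ }\modif(\oR), & \MM(R)&\xrightarrow{\ \sim\ }\MM(\oR),\\
\modifG(R)&\xrightarrow{\ \sim\ }\modifG(\oR), & \MMG(R)&\xrightarrow{\ \sim\ }\MMG(\oR).
\end{align*}
The two lower ones are given by $N\mapsto\overline N$. All four commute with left and right Iyama--Wemyss mutation.
\end{thm}

Tilting modules play no part in our proof. They come out afterwards, and we obtain \cite[Lemma 1.7 and Theorem 1.9]{E}.

\begin{cor}[= Corollary \ref{tilting}]
Under Setup \ref{setup2}, let $N$ be a modifying $R$-module. Then $\Hom_R(M,N)$ is a partial tilting $\End_R(M)$-module, and its reduction modulo $\bt$ is $\Hom_{\oR}(FM,FN)$. If $N$ is MM, then it is a tilting module, and the resulting derived equivalence commutes with $-\Lo_R\oR$.
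\end{cor}

The results of \cite{E} on silting complexes and stability conditions are not revisited here.

\subsection{The method and earlier work}
In \cite{E}, surjectivity is proved over the algebra $\End_R(M)$. One lifts a partial tilting module, returns to $R$ by the reflexive equivalence of \cite{IR}, and shows that the result is modifying by lifting the $\Ext$-vanishing of \cite[Proposition 4.14]{IW}. A depth lemma then gives injectivity and the statement on generators, and a further argument treats maximality. The key steps are written for one element and then iterated.

Our point is that the depth lemma makes the passage to $\End_R(M)$ unnecessary. Applied to $\End_R(N)$, it says that a reflexive module $N$ which is free along the punctured spectrum of $\oR$ is modifying if and only if $FN$ is. Existence of lifts then amounts to lifting one homomorphism and taking its cokernel. Uniqueness is the same criterion for a direct sum. Together they show that $F$ is an isomorphism of posets, and this accounts for MM modules and generators at once. We check freeness only over $\oR$, so no geometric information about the intermediate rings $R/(t_1,\dots,t_j)$ is needed.

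Several ingredients are borrowed. The idea of lifting a two-term resolution, and the use of a theorem of Auslander and Goldman \cite{AG}, come from \cite{E}. Proposition \ref{criterion} is a version of \cite[Lemma 4.8]{E}. It is a Lefschetz statement in the tradition of \cite{SGA2}, and a close relative for endomorphisms of vector bundles is \cite[Lemma 2.1]{C}. Its Nakayama step, and an ascent result for finite global dimension, appear in \cite[Section 4]{D}. Section \ref{sec ascent} streamlines \cite[Section 3]{E}, where Lemma \ref{add}(1) is attributed to \cite[Proposition 8.20]{IW2}. Lemma \ref{two term} is due to Iyama and Wemyss; see \cite[Theorem 4.12]{IW}. All of these are proved below, except for the Auslander--Goldman theorem. Apart from that theorem and the definition of mutation, the proof of Theorem \ref{intro main} uses only textbook facts.

\subsection*{Conventions}
Modules are finitely generated, and are right modules when the ring is not commutative. CM means maximal Cohen--Macaulay; the zero module is CM and has depth $\infty$. We write $(-)^*=\Hom_S(-,S)$ for the dual of an $S$-module, and $\add X$ for the category of summands of finite direct sums of copies of $X$.

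\section{Preliminaries}

In this section $S$ is a complete Gorenstein normal local domain. It will be either $R$ or $\oR$.

\subsection{Reflexive modules}
We use the following standard facts, for which \cite{BH} is a general reference. An $S$-module is reflexive if and only if it satisfies $(S_2)$. If $Y$ is reflexive, then so are $\Hom_S(X,Y)$ and the kernel of any map from $Y$ to a reflexive module. A map between reflexive modules is bijective if it is bijective at all primes of height at most one. The dual of a CM module is CM. Since $S$ is complete, indecomposable modules have local endomorphism rings and the Krull--Schmidt theorem holds.

\begin{prop}[{\cite[Theorem 4.4]{AG}}]\label{AG}
A reflexive module over a regular local ring is free if its endomorphism ring is a free module.
\end{prop}

\subsection{Modifying modules and mutation}

\begin{dfn}\label{def}
A reflexive $S$-module $N$ is {\it modifying} if $\End_S(N)$ is CM. A modifying module $N$
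\begin{enumerate}
\item is {\it MM} if every reflexive $X$ with $N\oplus X$ modifying lies in $\add N$;
\item is a {\it generator} if $S\in\add N$;
\item {\it gives an NCCR} if $\End_S(N)$ has global dimension $\dim S$.
\end{enumerate}
We write $\modif(S)$ for the set of isomorphism classes of basic modifying modules, and $\MM(S)$, $\modifG(S)$, $\MMG(S)$ for the subsets of MM modules, generators and MM generators.
\end{dfn}

Order $\modif(S)$ by declaring $L\le N$ when $L\in\add N$. Then $\MM(S)$ is the set of maximal elements, $\modifG(S)$ is the set of elements $\ge S$, and $\MMG(S)$ is their intersection. A modifying generator is CM, being a summand of its own endomorphism ring. Since $\End_S(N^*)\cong\End_S(N)^{\rm op}$, duality preserves modifying modules and MM modules.

A {\it right $\add L$-approximation} is a map $a:L_0\to N$ such that $L_0\in\add L$ and $\Hom_S(L,a)$ is surjective. One always exists, because $\Hom_S(L,N)$ is finitely generated. For a prime $P$,
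\begin{equation}\label{onto}
\text{if $L_P$ is free and nonzero, then $a_P$ is surjective.}
\end{equation}
Indeed, $\Hom_S(L,a)_P$ is then a nonempty direct sum of copies of $a_P$.

\begin{dfn}[{\cite[Section 6]{IW}}]
Let $N$ be modifying and $0\ne L\in\add N$. Choose a right $\add L$-approximation $a$ of $N$. The {\it right} and {\it left mutations} of $N$ at $L$ are
\[\mu_L^+(N):=L\oplus\Ker a,\qquad \mu_L^-(N):=\bigl(\mu^+_{L^*}(N^*)\bigr)^*.\]
\end{dfn}

These modules are modifying, and their additive closures do not depend on the approximations chosen \cite[Section 6]{IW}. They therefore define elements of $\modif(S)$.

\section{Ascent for NCCRs and MM modules}\label{sec ascent}

Only Setup \ref{setup1} is assumed in this section.

\subsection{Reduction along the regular locus}

\begin{nota}
Let $U$ be the regular locus of $\Spec\oR$, viewed as a subset of $\Spec R$. Let $\cV$ be the category of reflexive $R$-modules $X$ such that $X_P$ is free for every $P\in U$.
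\end{nota}

As $\oR$ is normal, a map of reflexive $\oR$-modules is bijective once it is bijective at every $P\in U$. Moreover, $(FX)_P=X_P/\bt X_P$ whenever $X_P$ is free. Statements about $F$ on $\cV$ thus reduce to statements about free modules.

\begin{lem}\label{V}
\begin{enumerate}
\item Every modifying $R$-module lies in $\cV$.
\item If $A,B\in\cV$, then $\Hom_R(A,B)\in\cV$, and $f\mapsto Ff$ induces an isomorphism
\[F\Hom_R(A,B)\cong\Hom_{\oR}(FA,FB).\]
In particular $F(A^*)\cong(FA)^*$.
\item If a map $f:A\to B$ in $\cV$ is surjective at every $P\in U$, then $\Ker f\in\cV$ and $F(\Ker f)\cong\Ker(Ff)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) For $P\in U$, the ring $R_P$ is regular, because its quotient by the regular sequence $\bt$ is regular. If $N$ is modifying, then $\End_R(N)_P$ is CM over $R_P$, hence free. Apply Proposition \ref{AG}.

(2) The target is a reflexive $\oR$-module, so $f\mapsto Ff$ factors through $F\Hom_R(A,B)$. The induced map is bijective at each $P\in U$, since $A_P$ and $B_P$ are free.

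(3) For $P\in U$, the surjection $f_P$ splits. So $(\Ker f)_P$ is free, and the natural map $F(\Ker f)\to\Ker(Ff)$ of reflexive modules is bijective at $P$.
\end{proof}

\begin{lem}\label{add}
Let $N$ be a modifying $R$-module and let $A,B\in\add N$.
\begin{enumerate}
\item $F$ induces an isomorphism $\overline{\Hom_R(A,B)}\cong\Hom_{\oR}(FA,FB)$, and $FN$ is modifying.
\item $F$ induces a bijection between the isomorphism classes in $\add N$ and those in $\add FN$, which preserves indecomposability. In particular, $A\in\add B$ if and only if $FA\in\add FB$, and $N$ is basic if and only if $FN$ is.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The module $\Hom_R(A,B)$ is CM, so its reduction is CM and hence reflexive. Apply Lemma \ref{V}(1) and (2).

(2) Let $A$ and $B$ be indecomposable. By (1), $\End_{\oR}(FA)$ is the quotient of the local ring $\End_R(A)$ by an ideal contained in the radical, so $FA$ is indecomposable. If $FA\cong FB$, lift an isomorphism and its inverse to $f:A\to B$ and $g:B\to A$. Then $gf$ and $fg$ are congruent to the identity modulo $\bt$, hence invertible, and $A\cong B$. The Krull--Schmidt theorem gives the rest.
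\end{proof}

\subsection{The ascent theorem}

\begin{thm}\label{ascent}
Let $M$ be a modifying $R$-module.
\begin{enumerate}
\item If $FM$ gives an NCCR of $\oR$, then $M$ gives an NCCR of $R$.
\item If $FM$ is MM, then $M$ is MM.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Put $\Lambda=\End_R(M)$. By Lemma \ref{add}(1), $\overline\Lambda$ has global dimension $d-m$, and the Koszul complex gives $\pd_\Lambda\overline\Lambda\le m$. A simple $\Lambda$-module $W$ is killed by $\bt$, so
\[\pd_\Lambda W\le\pd_{\overline\Lambda}W+\pd_\Lambda\overline\Lambda\le d.\]
Equality holds by the depth lemma, as $W$ has depth zero and $\Lambda$ has depth $d$. Finally, the global dimension of a module-finite algebra over a complete local ring is attained on a simple module.

(2) If $M\oplus X$ is modifying, then so is $FM\oplus FX$. Hence $FX\in\add FM$, and Lemma \ref{add}(2) for $M\oplus X$ gives $X\in\add M$.
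\end{proof}

\subsection{Compatibility with mutation}

\begin{prop}\label{mutation}
Let $N$ be a modifying $R$-module and $0\ne L\in\add N$. For corresponding choices of approximations, $F\mu_L^\pm(N)\cong\mu_{FL}^\pm(FN)$.
\end{prop}
\begin{proof}
Let $a$ be a right $\add L$-approximation of $N$. Every map $FL\to FN$ lifts by Lemma \ref{add}(1), so $Fa$ is a right $\add FL$-approximation of $FN$. By \eqref{onto} and Lemma \ref{V}(3), $\Ker a\in\cV$ and $F(\Ker a)\cong\Ker(Fa)$. This settles $\mu^+$. The case of $\mu^-$ follows, since $F$ commutes with duals on $\cV$.
\end{proof}

\section{Reduction for MM modules and tilting modules}

From now on we assume Setup \ref{setup2}. Thus $U$ is the punctured spectrum of $\oR$, and $d=m+3$.

\subsection{A criterion for modifying modules}

\begin{prop}\label{criterion}
If $T\in\cV$ and $FT$ is CM, then $T$ is CM. Consequently, $N\in\cV$ is modifying if and only if $FN$ is modifying.
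\end{prop}
\begin{proof}
Put $L=T^*$. Then $\Hom_R(L,R)=T$, and $\Hom_R(L,\oR)=(FL)^*\cong FT$ by Lemma \ref{V}(2). An exact sequence $0\to\Omega\to G\to L\to0$ with $G$ free gives an exact sequence of $\oR$-modules
\[0\to FT\to\Hom_R(G,\oR)\to\Hom_R(\Omega,\oR)\to\Ext^1_R(L,\oR)\to0.\]
The first two terms are CM over $\oR$, and the third is reflexive. By the depth lemma, the last term has positive depth. It also has finite length, since $L_P$ is free for all $P\in U$. Hence $\Ext^1_R(L,\oR)=0$.

Put $R_j=R/(t_1,\dots,t_j)$. For $1\le j\le m$ there is an exact sequence
\begin{multline*}
0\to\Hom_R(L,R_{j-1})\xrightarrow{t_j}\Hom_R(L,R_{j-1})\to\Hom_R(L,R_j)\\
\to\Ext^1_R(L,R_{j-1})\xrightarrow{t_j}\Ext^1_R(L,R_{j-1})\to\Ext^1_R(L,R_j).
\end{multline*}
Nakayama's lemma and descending induction give $\Ext^1_R(L,R_j)=0$ for all $j$. So the first row is short exact for each $j$, and $\depth T=m+\depth FT\ge d$.

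If $N\in\cV$ and $FN$ is modifying, apply this to $T=\End_R(N)$, for which $FT\cong\End_{\oR}(FN)$ by Lemma \ref{V}(2). The converse is Lemma \ref{add}(1).
\end{proof}

\subsection{Two-term resolutions in dimension three}
The next lemma concerns $\oR$ alone. Reflexive $\oR$-modules are locally free on $U$, because the local rings of $U$ are regular of dimension at most two.

\begin{lem}[Iyama--Wemyss]\label{two term}
Let $Y$ be an MM $\oR$-module and $X$ a modifying $\oR$-module. Let $a:Y_0\to X$ be a right $\add Y$-approximation, with kernel $g:Y_1\to Y_0$. Then $Y_1\in\add Y$, the map $\Hom_{\oR}(g,X)$ is surjective, and
\begin{equation}\label{ses}
0\to Y_1\xrightarrow{\ g\ }Y_0\xrightarrow{\ a\ }X\to0
\end{equation}
restricts to an exact sequence of vector bundles on $U$.
\end{lem}
\begin{proof}
An MM module is nonzero, so the last assertion follows from \eqref{onto}. For reflexive $\oR$-modules $A$ and $B$, we have $H^0(U,\mathcal{H}om(A,B))=\Hom(A,B)$. Put
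\[E(A,B):=H^1(U,\mathcal{H}om(A,B))=H^2_{\mm}(\Hom(A,B)).\]
This group vanishes if and only if $\Hom(A,B)$ is CM. The reflexive modules $\Hom(A,B)$ and $\Hom(B,A)$ are dual to each other, since they are dual on $U$. Hence $E(A,B)=0$ implies $E(B,A)=0$.

Taking cohomology on $U$, we obtain from \eqref{ses} three exact sequences:
\begin{align*}
&\Hom(Y,Y_0)\to\Hom(Y,X)\to E(Y,Y_1)\to E(Y,Y_0)=0,\\
&\Hom(Y_0,X)\to\Hom(Y_1,X)\to E(X,X)=0,\\
&\Hom(Y_1,Y_0)\to\Hom(Y_1,X)\to E(Y_1,Y_1)\to E(Y_1,Y_0).
\end{align*}
Since $a$ is an approximation, the first gives $E(Y,Y_1)=0$. Thus $E(Y_1,Y)=0$ and $E(Y_1,Y_0)=0$. By the second, every map $Y_1\to X$ extends to $Y_0$, and therefore factors through $a$. The third now gives $E(Y_1,Y_1)=0$. So $Y\oplus Y_1$ is modifying, and $Y_1\in\add Y$ by maximality.
\end{proof}

\subsection{Reduction for MM modules}

\begin{thm}\label{main}
The functor $F$ induces an isomorphism of posets $\modif(R)\to\modif(\oR)$ that commutes with $\mu^+$ and $\mu^-$. It restricts to bijections
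\[\MM(R)\to\MM(\oR),\qquad\modifG(R)\to\modifG(\oR),\qquad\MMG(R)\to\MMG(\oR),\]
of which the last two are given by $N\mapsto\overline N$.
\end{thm}
\begin{proof}
By Lemma \ref{add}, $F$ gives an order-preserving map $\modif(R)\to\modif(\oR)$.

\medskip{\it Step 1: $F$ is injective and reflects the order.}
Let $L$ and $N$ be modifying $R$-modules with $FL\in\add FN$. Then $L\oplus N\in\cV$, and $F(L\oplus N)$ is modifying. By Proposition \ref{criterion}, $L\oplus N$ is modifying. Lemma \ref{add}(2) now shows that $L\in\add N$, and that $L\cong N$ if $FL\cong FN$.

\medskip{\it Step 2: $F$ is surjective.}
Let $X$ be a modifying $\oR$-module, and take the sequence \eqref{ses} for $Y=FM$. By Lemma \ref{add}, we may assume that $g=Ff$ for a map $f:M_1\to M_0$ in $\add M$. Put
\[C:=\Cok f,\qquad N:=C^{**}.\]
For $P\in U$, the map $f_P$ of free modules is split injective modulo $\bt$, hence split injective. So $C_P$ is free and equals $N_P$, and $N\in\cV$. The map $a$ induces $FC\to X$, and $C\to N$ induces $FC\to FN$. Both are bijective at every $P\in U$, so $FN\cong X$. By Proposition \ref{criterion}, $N$ is modifying. It is basic if $X$ is, by Lemma \ref{add}(2).

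\medskip{\it Step 3: the remaining assertions.}
We have shown that $F$ is an isomorphism of posets, and it sends $R$ to $\oR$. It therefore matches the maximal elements, and matches the elements $\ge R$ with the elements $\ge\oR$. This gives the three restrictions. A modifying generator $N$ is CM, so $FN=\overline N$. Compatibility with mutation is Proposition \ref{mutation}.
\end{proof}

\subsection{Reduction for tilting modules}
Recall that a $\Lambda$-module $T$ is {\it partial tilting} if $\pd_\Lambda T\le1$ and $\Ext^1_\Lambda(T,T)=0$. It is {\it tilting} if, in addition, there is an exact sequence $0\to\Lambda\to T_0\to T_1\to0$ with $T_i\in\add T$. In that case $\RHom_\Lambda(T,-)$ is a derived equivalence from $\Lambda$ to $\End_\Lambda(T)$ \cite{Ri}.

\begin{cor}\label{tilting}
Let $N$ be a modifying $R$-module. Put $\Lambda=\End_R(M)$, $\Gamma=\End_R(N)$ and $T=\Hom_R(M,N)$.
\begin{enumerate}
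\item The sequence $\bt$ is regular on $T$, and $\overline T\cong\Hom_{\oR}(FM,FN)$.
\item $T$ and $\overline T$ are partial tilting modules over $\Lambda$ and $\overline\Lambda$, with endomorphism rings $\Gamma$ and $\overline\Gamma$.
\item If $N$ is MM, then both are tilting modules, and
\[\RHom_\Lambda(T,-)\Lo_R\oR\cong\RHom_{\overline\Lambda}(\overline T,-\Lo_R\oR)\]
as functors $\Db(\modcat\Lambda)\to\Db(\modcat\overline\Gamma)$.
\end{enumerate}
\end{cor}
\begin{proof}
Carry out Step 2 above for $X=FN$, and keep its notation. By Step 1, we may identify $N$ with $C^{**}$. The map $f$ is injective, because it is injective at a prime and $M_1$ is torsion-free.

(1) Define a $\Lambda$-module $D$ by the projective resolution
\begin{equation}\label{res}
0\to\Hom_R(M,M_1)\to\Hom_R(M,M_0)\to D\to0.
\end{equation}
Its first two terms are CM over $R$. Modulo $\bt$, its first map becomes $\Hom_{\oR}(Y,g)$, which is injective with cokernel $\Hom_{\oR}(Y,X)$. Hence the first Koszul homology of $\bt$ on $D$ vanishes, so $\bt$ is regular on $D$, and $\overline D\cong\Hom_{\oR}(Y,X)$.

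Let $Z\subseteq\Spec R$ be the non-free locus of $M\oplus C$. Outside $Z$, the natural map $D\to T$ is an isomorphism of locally free modules. The closed set $Z$ meets $\Spec\oR$ at most in $\mm$, so $\dim Z\le m$. Each $Q\in Z$ thus has height at least three, and \eqref{res} gives $\depth D_Q\ge\height Q-1\ge2$. Therefore $D$ is reflexive and $D\cong T$. In particular $\overline T$ is reflexive, so by Lemma \ref{V}(2) the functor $F$ induces $\overline T\cong\Hom_{\oR}(FM,FN)$.

(2) By (1) and Lemma \ref{add}(1), the assertions on $\overline T$ here and in (3) are those on $T$ for the ring $\oR$ and the empty sequence. So it is enough to treat $T$. Since $\Hom_R(C,N)=\End_R(N)$, the sequence
\begin{equation}\label{cores}
0\to\End_R(N)\to\Hom_R(M_0,N)\to\Hom_R(M_1,N)\to0
\end{equation}
is left exact. By (1), its last map reduces to $\Hom_{\oR}(g,X)$, which is surjective by Lemma \ref{two term}. Nakayama's lemma shows that \eqref{cores} is exact. That last map is also the result of applying $\Hom_\Lambda(-,T)$ to the first map of \eqref{res}. Hence $\Ext^1_\Lambda(T,T)=0$ and $\End_\Lambda(T)\cong\Gamma$.

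(3) By Theorem \ref{main}, $F(N^*)\cong(FN)^*$ is MM. We may therefore use \eqref{cores} with $(N^*,M^*)$ in place of $(M,N)$. Under the natural isomorphism $\Hom_R(A^*,M^*)\cong\Hom_R(M,A)$ for reflexive $A$, it becomes an exact sequence of $\Lambda$-modules
\[0\to\Lambda\to\Hom_R(M,N_0)\to\Hom_R(M,N_1)\to0\]
with $N_i\in\add N$. So $T$ is tilting. As $T$ is perfect over $\Lambda$, the functor $\RHom_\Lambda(T,-)$ commutes with $-\Lo_R\oR$. The last formula then follows by adjunction, because $\bt$ is regular on $\Lambda$, $\Gamma$ and $T$.
\end{proof}

\end{document}
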